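\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}{Example}

\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\TV}{\mathcal T(V)}
\newcommand{\p}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\Pb}{\{\cdot\,,\cdot\}}
\newcommand{\cycl}{\operatorname{cycl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\title[Quantization of polynomial Poisson algebras]
{A short proof of the Penkava--Vanhaecke theorem on polynomial Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Penkava and Vanhaecke found a third order deformation quantization
  of every polynomial Poisson algebra, identified it with the product
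  of a quantized enveloping algebra, computed the obstruction to
  extending it, and cancelled this obstruction by a correction term.
  We give a short proof of these results. The third order term is
  obtained by applying one commutator formula twice. The correction
  works because, when one argument is linear, it turns this term into
  a multiple of the Vey cocycle plus a coboundary. The correction
  involves traces, and we show that in infinitely many variables a
  fourth order quantization may fail to exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Following Gerstenhaber \cite{ger}, one deforms a commutative algebra
$\A$ by looking for associative products
\begin{equation*}
  f\star g=fg+h\pi_1(f,g)+h^2\pi_2(f,g)+\cdots.
\end{equation*}
In the approach to quantum mechanics of \cite{bffls}, $2\pi_1$ is a
prescribed Poisson bracket. For a linear bracket such a product is
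supplied by the enveloping algebra (see \cite{gutt}), and Kontsevich
\cite{kon} constructed one on every Poisson manifold.

Penkava and Vanhaecke \cite{pv} determined how far the enveloping
algebra goes for an arbitrary polynomial bracket in characteristic
zero. Their theorem has four parts.
\begin{enumerate}
\item The quantized enveloping algebra always gives a deformation
  quantization of order three, with explicit cochains $\pi_2$ and
  $\pi_3$ (Theorem \ref{third} below).
\item This deformation extends to order four exactly when the
  enveloping algebra gives a fourth order deformation, and exactly
  when an explicit trivector $\Omega$ vanishes. It then extends to
  order five (Theorem \ref{obsthm}).
\item There are brackets with $\Omega\neq0$ (Example \ref{ex1}).
\item Adding an explicit biderivation to $\pi_3$ removes the
  obstruction (Theorem \ref{corthm}).
\end{enumerate}
We prove the first three parts for any set of variables. The
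biderivation in the fourth contains traces, so it requires a
finiteness condition, which is not stated in \cite{pv} and is automatic
in finitely many variables. Example \ref{ex2} shows that some such
condition is necessary.

The original proof rests on a description of the third Hochschild
cohomology group, a diamond lemma proved with Cayley graphs, and three
long tensor computations, one each for $\pi_3$, the obstruction and
the correction. The closest later work is that of Kupriyanov and
Vassilevich \cite{kv}, who represent the generators by differential
operators. They solve for the coefficients of these operators order by
order, recover $\pi_3$ by expanding an operator exponential with
Duhamel's formula, and treat the correction by a further direct
calculation. Willwacher \cite{wil} computes with graphs the Poisson
differential of the two terms which make up the correction. He and
Dito \cite{dito} show that universal quantization formulas must contain
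graphs with wheels. Ammar, Chloup and Gutt \cite{acg} give another
third order product, whose last term is the cocycle of Vey \cite{vey}
and Flato, Lichnerowicz and Sternheimer \cite{fls}; for its
associativity they appeal to a direct computation.

Two observations allow us to avoid the long computations. First, the
commutator $[f,e^z]$, for linear $z$, is obtained from $[f,z]$ by an
operator which can be read off from $\pi_2$. Using this once in each
argument gives $\pi_3$, with no equation to solve or to check at order
three. Second, the obstruction only involves the values of $\pi_3$ on
pairs with a linear first entry. On such pairs the corrected cochain is
a multiple of the Vey cocycle plus a coboundary, so that the correction
never has to be differentiated.

The remaining ingredients are borrowed, and are reproved here. The
enveloping algebra, its parity argument and the diamond relation come
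from \cite{pv}. Our proof that the diamond relation suffices is a
condensed form of \cite[Lemmas 1 and 2]{kv}. We find $\pi_2$ from the
Baker--Campbell--Hausdorff (BCH) formula, as is customary for linear
brackets \cite{gutt}; for non-linear ones compare \cite{bra}. This
classical formula is the only result which we quote.

Section 2 shows that the enveloping algebra gives a third order
deformation, and Section 3 computes it. The obstruction is found in
Section 4 and removed in Section 5. Section 6 recovers two
complements from \cite{pv} about arbitrary deformations, and Section 7
contains the examples.

\section{The quantized enveloping algebra}
In this section we construct the deformation, without computing it.
Let $V$ be a vector space with basis $\{x_i\}_{i\in\I}$ over a field
$\F$ of characteristic zero, and let $\Pb$ be a Poisson bracket on the
symmetric algebra $\A=\F[x_i]_{i\in\I}$. We put $X_{ij}=\{x_i,x_j\}$.
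Upper indices denote partial derivatives, so that
$f^{ij}=\p^{ij}f=\p^2f/\p x_i\p x_j$, and repeated indices are summed.

A \emph{deformation of order $n$} is an associative $\F[h]$-bilinear
product $\star=\pi_0+h\pi_1+\dots+h^n\pi_n$ on $\A_n=\A[h]/(h^{n+1})$,
where $\pi_0$ is the product of $\A$. It is a \emph{deformation
quantization} if $\pi_1=\frac12\Pb$ and $\pi_k(g,f)=(-1)^k\pi_k(f,g)$
for all $k$. Two deformations are \emph{equivalent} if they are
intertwined by an $\F[h]$-linear map which is the identity modulo $h$.
Square brackets denote commutators.

Let $\sigma$ be the symmetrization map from $\A$ to the tensor algebra
$\TV$. It is the linear map which sends the $k$-th power of any $z\in
V$ to $z^{\otimes k}$. To treat the corrected and uncorrected products
together, we fix an arbitrary antisymmetric biderivation
$Z=Z_{ij}\p^i\otimes\p^j$ and set
\begin{equation*}
  B_{ij}=X_{ij}+\frac{h^2}{24}Z_{ij}.
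\end{equation*}

\begin{dfn}
  Let $\U_n$ be the quotient of $\TV[h]$ by the relations $h^{n+1}=0$
  and
  \begin{equation}\label{rel}
    x_i\otimes x_j-x_j\otimes x_i=h\sigma(B_{ij}),
  \end{equation}
  and let $\tau_n:\A_n\to\U_n$ be the map induced by $\sigma$. For
  $Z=0$, $\U_n$ is the \emph{quantized enveloping algebra} of
  \cite{pv}, truncated at order $n$.
\end{dfn}

The map $\tau_0$ is bijective. Since $h$ is nilpotent, every $\tau_n$
is therefore surjective. When $\tau_n$ is injective we use it to
transport the product of $\U_n$ to a product $\star$ on $\A_n$.
Reduction modulo powers of $h$ then shows that all $\tau_m$ with $m<n$
are bijective too. The product $\star$ has unit $1$ and satisfies
\begin{equation}\label{weyl}
  z\star\dots\star z=z\cdots z\quad(z\in V),
  \qquad [x_i,x_j]=hB_{ij}.
\end{equation}

\begin{lma}\label{parity}
  If $\tau_n$ is injective then $\star$ is a deformation quantization.
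\end{lma}
\begin{proof}
  Reversing all words and changing the sign of $h$ preserves the
  relations (\ref{rel}) and fixes $\sigma(\A)$ pointwise. Hence
  $\pi_k(g,f)=(-1)^k\pi_k(f,g)$. In particular $2\pi_1$ is the leading
  term of the commutator, so it is a biderivation. By (\ref{weyl}) it
  equals $\Pb$.
\end{proof}

\begin{prp}\label{step}
  If $\tau_n$ is injective then the following are equivalent.
  \begin{enumerate}
  \item $\tau_{n+1}$ is injective;
  \item $\star$ extends to a deformation of order $n+1$;
  \item $\Delta_{abc}:=[x_a,B_{bc}]+\cycl(a,b,c)$ vanishes in $\A_n$
    for all $a,b,c\in\I$.
  \end{enumerate}
\end{prp}
\begin{proof}
  Clearly (1) implies (2). In any extension, $[x_b,x_c]-hB_{bc}$ is a
  multiple of $h^{n+1}$ and hence central. The Jacobi identity for
  commutators then gives $h\Delta_{abc}=0$ in $\A_{n+1}$, which is (3).

  Assume (3). Lift the operators $f\mapsto x_i\star f$ on $\A_n$ to
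  $\F[h]$-linear operators $L_i$ on $\A_{n+1}$. Write $g(L)$ for the
  result of substituting the $L_i$ in $\sigma(g)$; it lifts left
  multiplication by $g$. Thus
  \begin{equation*}
    [L_i,L_j]=hB_{ij}(L)+h^{n+1}G_{ij}
  \end{equation*}
  for some linear operators $G_{ij}=-G_{ji}$ on $\A$. By (3),
  $h[L_a,B_{bc}(L)]+\cycl(a,b,c)=0$. With the notation $D_iG=[G,x_i]$,
  the Jacobi identity for the $L_i$ therefore reduces to
  \begin{equation}\label{closed}
    D_aG_{bc}+\cycl(a,b,c)=0.
  \end{equation}
  Every linear operator on $\A$ is uniquely a formal series in the
  $\p^i$, with coefficients in $\A$ written on the left; the
  coefficients are determined recursively by its values on monomials.
  On such series $D_i$ is differentiation with respect to $\p^i$. So
  (\ref{closed}) says that $G$ is a closed 2-form, and the Poincar\'e
  lemma gives operators $\Gamma_i$ with
  $D_i\Gamma_j-D_j\Gamma_i=G_{ij}$. Explicitly, for the part of $G$
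  which is homogeneous of degree $m$ in the $\p^i$, take
  $\Gamma_j=G_{kj}\p^k/(m+2)$. This sum is finite on each polynomial,
  and by (\ref{closed}) and Euler's identity
  \begin{equation*}
    (m+2)(D_i\Gamma_j-D_j\Gamma_i)=2G_{ij}+(D_kG_{ij})\p^k=(m+2)G_{ij}.
  \end{equation*}
  The operators $L_i+h^{n+1}\Gamma_i$ now satisfy (\ref{rel}), so
  $\U_{n+1}$ acts on $\A_{n+1}$. The map $f\mapsto\tau_{n+1}(f)\cdot1$
  is the identity modulo $h$, hence invertible, and (1) follows.
\end{proof}

For $n\leq2$, Lemma \ref{parity} gives $[f,g]=h\{f,g\}$ in $\A_n$, so
that $\Delta_{abc}=0$ by the Jacobi identity for $\Pb$. Starting from
$\tau_0$ and applying the proposition three times, we conclude that
\emph{$\tau_3$ is always bijective}.

\section{Computation of the cochains $\pi_2$ and $\pi_3$}
In this section we compute the product on $\A_3$ which we have just
obtained. Let $x=\xi_ix_i$ and $y=\eta_ix_i$, where the $\xi_i$ and
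$\eta_i$ are formal scalars, indexed by an arbitrary finite subset of
$\I$, and put
\begin{equation*}
  u=\{x,y\}.
\end{equation*}
A bilinear map $C$ on $\A$ is determined by its \emph{symbol}
$e^{-x-y}C(e^x,e^y)$, a power series in $\xi,\eta$. For a
bidifferential operator, the symbol is found by replacing $\p^i$ by
$\xi_i$ in the first factor and by $\eta_i$ in the second. By
(\ref{weyl}) the exponential of a linear element is the same for both
products.

The BCH formula \cite[Ch.~II, \S6]{bou} states that $e^x\star e^y$ is
the $\star$-exponential of
\begin{equation*}
  w=x+y+\tfrac12[x,y]+\tfrac1{12}[x-y,[x,y]]+\cdots,
\end{equation*}
where the term of degree $m$ is a rational combination of
$(m-1)$-fold commutators of $x$ and $y$. That term is thus divisible
by $h^{m-1}$.

\begin{lma}\label{second}
  The second cochain of $\star$ is
  \begin{equation}\label{pi2}
    \pi_2=\frac18X_{ij}X_{kl}\,\p^{ik}\otimes\p^{jl}
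    +\frac1{12}X_{ij}^lX_{lk}\,(\p^i\otimes\p^{jk}+\p^{jk}\otimes\p^i).
  \end{equation}
\end{lma}
\begin{proof}
  Work modulo $h^3$, and let $g$ be an ordinary power of $w$. Then
  $\{w,g\}=0$. Also $h^2\pi_2(w,g)=0$, by (\ref{weyl}) and because $w$
  is linear modulo $h$. So $w\star g=wg$, and the two exponentials of
  $w$ agree:
  \begin{equation*}
    e^x\star e^y=\exp\Bigl(x+y+\frac h2u+\frac{h^2}{12}\{x-y,u\}\Bigr)
    \mod h^3.
  \end{equation*}
  The symbol of $\pi_2$ is therefore
  $\frac18u^2+\frac1{12}\{x-y,u\}$, which is that of (\ref{pi2}).
\end{proof}

The next lemma gains one order. For linear $z$ define the operator
\begin{equation*}
  P_z=\bigl(\{z,x_j\}\{z,x_k\}+2\{\{z,x_j\},x_k\}\bigr)\,\p^{jk}.
\end{equation*}

\begin{lma}\label{comm}
  For $z=x$ or $z=y$, and for any $f\in\A_3[[\xi,\eta]]$,
  \begin{equation*}
    [f,e^z]=e^z\Bigl(1+\frac{h^2}{24}P_z\Bigr)[f,z].
  \end{equation*}
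\end{lma}
\begin{proof}
  Put $v=[f,z]$ and $H=\{z,\cdot\}$. Then $v$ is divisible by $h$, and
  $\ad z=hH$ modulo $h^3$. From $e^z\star f=(e^{\ad z}f)\star e^z$ we
  get
  \begin{equation*}
    [f,e^z]=\Bigl(v+\frac h2Hv+\frac{h^2}6H^2v\Bigr)\star e^z
    =e^z\Bigl(v-\frac{h^2}{12}H^2v\Bigr)+h^2\pi_2(v,e^z),
  \end{equation*}
  where we used $\pi_1(g,e^z)=-\frac12e^zHg$. By (\ref{pi2}),
  \begin{equation*}
    e^{-z}\pi_2(v,e^z)=\tfrac18(Hx_j)(Hx_k)v^{jk}
    +\tfrac1{12}(H^2x_i)v^i+\tfrac1{12}\{Hx_j,x_k\}v^{jk}.
  \end{equation*}
  Since $H^2v=(Hx_j)(Hx_k)v^{jk}+(H^2x_i)v^i$, this equals
  $\frac1{12}H^2v+\frac1{24}P_zv$.
\end{proof}

We can now derive the formula of \cite[Theorem 5.6]{pv}. We abbreviate
$\p^I\otimes\p^J-\p^J\otimes\p^I$ to $\p^I\wedge\p^J$.

\begin{thm}\label{third}
  For every polynomial Poisson algebra and every $Z$, the map $\tau_3$
  is bijective and induces the third order deformation quantization
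  \begin{equation}\label{formula}
    \star=\pi_0+\frac h2\Pb+h^2\pi_2+h^3\Bigl(\pi_3+\frac1{48}Z\Bigr),
  \end{equation}
  where $\pi_2$ is given by (\ref{pi2}) and
  \begin{equation}\label{pi3}
  \begin{split}
    48\pi_3={}&X_{ij}X_{kl}X_{mn}\,\p^{ikm}\otimes\p^{jln}\\
      &+2X_{ij}^kX_{kl}X_{mn}\,\p^{jlm}\wedge\p^{in}
       +X_{lm}^kX_{jn}^lX_{ki}\,\p^{mn}\wedge\p^{ij}\\
      &+X_{mn}^{kl}X_{lj}X_{ki}\,\p^m\wedge\p^{nij}
       +2X_{ij}X_{kl}^iX_{mn}^{jk}\,\p^n\wedge\p^{lm}.
  \end{split}
  \end{equation}
\end{thm}
\begin{proof}
  It remains to find the coefficient $C$ of $h^3$ in $\star$, which is
  half the coefficient of $h^3$ in the commutator. Applying Lemma
  \ref{comm} once in each argument gives
  \begin{equation*}
    [e^x,e^y]=e^y\Bigl(1+\frac{h^2}{24}P_y\Bigr)
    \Bigl(e^x\Bigl(1+\frac{h^2}{24}P_x\Bigr)[x,y]\Bigr),
    \qquad [x,y]=hu+\frac{h^3}{24}Z(x,y).
  \end{equation*}
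  So $48C-Z$ has symbol $P_xu+e^{-x}P_y(e^xu)$. Conjugation by $e^x$
  replaces $\p^j$ by $\p^j+\xi_j$. As $\xi_j\{y,x_j\}=-u$ and
  $\{u,u\}=0$, the symbol is
  \begin{equation}\label{symbol}
    u^3+2u\{x-y,u\}-2\{x,\{y,x_l\}\}u^l+P_xu+P_yu.
  \end{equation}

  We compare this with (\ref{pi3}), whose first line has symbol $u^3$.
  With $\otimes$ in place of $\wedge$, the second line has symbol
  $2u\{x,u\}-\{y,\{x,x_l\}\}u^l$ and the third has symbol $P_yu$.
  From these we must subtract the same expressions with $x$ and $y$
  exchanged, which changes the sign of $u$. The result is
  (\ref{symbol}), because
  \begin{equation*}
    \bigl(\{x,\{y,x_l\}\}-\{y,\{x,x_l\}\}\bigr)u^l=\{u,x_l\}u^l=0.
    \qedhere
  \end{equation*}
\end{proof}

\section{The obstruction at order four}
In this section we apply Proposition \ref{step} twice more. For an
antisymmetric bilinear map $C$ on $\A$, let
\begin{equation*}
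  dC(f,g,r)=\{f,C(g,r)\}+C(f,\{g,r\})+\cycl(f,g,r)
\end{equation*}
be its Chevalley--Eilenberg differential. When the first argument of
$\pi_3$ is linear, only the last line of (\ref{pi3}) contributes:
\begin{equation}\label{linear}
  48\pi_3(x_c,g)=\bigl(X_{ij}X_{kl}\,g^{ikm}
  +2X_{ij}X_{kl}^i\,g^{km}\bigr)X_{cm}^{jl}.
\end{equation}
In particular $\pi_3(x_a,x_b)=0$, and $48\,d\pi_3(x_a,x_b,x_c)$ equals
\begin{equation*}
  \Omega_{abc}:=\bigl(X_{ij}X_{kl}X_{ab}^{ikm}
  +2X_{ij}X_{kl}^iX_{ab}^{km}\bigr)X_{cm}^{jl}+\cycl(a,b,c).
\end{equation*}
This is the obstruction of \cite[Theorem 6.1]{pv}. It is antisymmetric
in $a,b,c$.

\begin{thm}\label{obsthm}
  The following are equivalent.
  \begin{enumerate}
  \item The product (\ref{formula}) extends to a deformation of order four;
  \item $\tau_4$ is injective;
  \item $\Omega_{abc}+dZ(x_a,x_b,x_c)=0$ for all $a,b,c\in\I$.
  \end{enumerate}
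  When they hold, $\tau_5$ is injective as well, and (\ref{formula})
  extends to a deformation quantization of order five.
\end{thm}
\begin{proof}
  Let $n$ be $3$ or $4$ and suppose that $\tau_n$ is injective. By
  Lemma \ref{parity} the commutator of $\A_n$ is
  $h\Pb+\frac{h^3}{24}(48\pi_3+Z)$. Hence
  \begin{equation*}
    \Delta_{abc}=\frac{h^3}{24}\bigl(\Omega_{abc}+dZ(x_a,x_b,x_c)\bigr).
  \end{equation*}
  Now apply Proposition \ref{step}, first with $n=3$ and then with $n=4$.
\end{proof}

\section{The correction term}
In this section we assume that $\I$ is finite or, more generally, that
\begin{equation}\label{finite}
  \text{for each $a$, only finitely many variables occur in the family
  $(X_{ai})_{i\in\I}$.}
\end{equation}
For $f\in\A$ define matrices $N_f$ and $R_f$, and put $M_k=N_{x_k}$:
\begin{equation*}
  (N_f)_{ij}=\{f,x_i\}^j,\qquad (R_f)_{ij}=\{f^j,x_i\},
  \qquad (M_k)_{ij}=X_{ki}^j.
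\end{equation*}
By (\ref{finite}) each of them has finitely many non-zero columns, so
all traces below are finite sums and are cyclically invariant.
Differentiating $\{f,x_i\}=f^kX_{ki}$, and the Jacobi identity for
$f,g,x_i$, gives
\begin{align}
  N_f&=f^kM_k+R_f,\label{leib}\\
  N_{\{f,g\}}&=\{f,N_g\}-\{g,N_f\}-[N_f,N_g].\label{jac}
\end{align}
Here the bracket of a polynomial with a matrix is taken entry by entry.
For two matrices we write $\tr\{M,N\}=\{M_{ij},N_{ji}\}$, which is
antisymmetric in $M$ and $N$. Let $K=K_{kl}\p^{kl}$, where
$K_{kl}=\tr(M_kM_l)$, and define
\begin{equation*}
  T(f,g)=\tr\{N_f,N_g\},\qquad S(f,g)=\{Kf,g\}+\{f,Kg\}-K\{f,g\}.
\end{equation*}
Up to sign, $T$ is the Vey cocycle of the flat connection (see
\cite{acg,fls,vey}), and $S$ is the coboundary of $K$. The following
lemma is thus known.

\begin{lma}\label{cocycle}
  $dS=dT=0$.
\end{lma}
\begin{proof}
  Transporting $\Pb$ by $1+\epsilon K$, where $\epsilon^2=0$, gives the
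  Lie bracket $\Pb+\epsilon S$. Its Jacobi identity is $dS=0$. Next,
  $\{f,\cdot\}$ is a derivation of $\Pb$, so after a cyclic
  rearrangement
  \begin{equation*}
    \{f,T(g,r)\}+\cycl=-\tr\bigl\{N_f,\{g,N_r\}-\{r,N_g\}\bigr\}+\cycl.
  \end{equation*}
  By (\ref{jac}) it follows that
  $dT(f,g,r)=-\tr\{N_f,[N_g,N_r]\}+\cycl$. This is zero, by the identity
  $\{a,bc\}+\{b,ca\}+\{c,ab\}=0$ applied to the matrix entries.
\end{proof}

We now choose $Z_{ab}=\frac12K(X_{ab})-T(x_a,x_b)$, that is,
\begin{equation}\label{Z}
  Z_{ab}=\tfrac12X_{ab}^{ik}X_{ij}^lX_{kl}^j-X_{ai}^{jk}X_{bj}^{il}X_{kl}.
\end{equation}
This is the correction of \cite[Lemma 8.2]{pv}.

\begin{lma}\label{key}
  For this $Z$, the maps $48\pi_3+Z$ and $-T-\frac12S$ agree on all
  pairs $(x_c,g)$ with $c\in\I$ and $g\in\A$.
\end{lma}
\begin{proof}
  Put
  \begin{equation*}
    \alpha=X_{kl}\{g^{km},X_{cm}^l\},\qquad
    \beta=\{X_{kl},X_{cm}^l\}g^{km},\qquad
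    \gamma=\tr\bigl(\{M_c,x_l\}M_k\bigr)g^{kl}.
  \end{equation*}
  Then (\ref{linear}) reads $48\pi_3(x_c,g)=\alpha+2\beta$, and
  $\tr\{R_g,M_c\}=\{X_{kl}g^{km},X_{cm}^l\}=\alpha+\beta$. Substituting
  (\ref{leib}) for $N_g$ therefore gives
  \begin{equation}\label{Tval}
    T(x_c,g)=T(x_c,x_k)g^k+\gamma-\alpha-\beta.
  \end{equation}
  Since $Kx_c=0$, the operator $S(x_c,\cdot)$ is the commutator of
  $X_{cm}\p^m$ with $K$. Thus
  \begin{equation*}
    \tfrac12S(x_c,g)=\tr\bigl(\{x_c,M_l\}M_k\bigr)g^{kl}
    -X_{cl}^mK_{mk}g^{kl}-\tfrac12K(X_{ck})g^k.
  \end{equation*}
  By (\ref{jac}) and (\ref{leib}),
  \begin{equation*}
    \{x_c,M_l\}=X_{cl}^mM_m+R_{X_{cl}}-\{M_c,x_l\}+[M_c,M_l].
  \end{equation*}
  We insert these four terms in the trace. The first cancels
  $-X_{cl}^mK_{mk}g^{kl}$. The second gives
  $\{X_{cl}^j,X_{kj}\}g^{kl}=-\beta$, and the third gives $-\gamma$.
  The fourth gives $\tr(M_c[M_l,M_k])g^{kl}$, which is zero because
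  $g^{kl}$ is symmetric. Hence
  \begin{equation}\label{Sval}
    \tfrac12S(x_c,g)=-\beta-\gamma-\tfrac12K(X_{ck})g^k.
  \end{equation}
  The sum of (\ref{Tval}) and (\ref{Sval}) is $-\alpha-2\beta-Z(x_c,g)$.
\end{proof}

\begin{thm}\label{corthm}
  Assume (\ref{finite}) and let $Z$ be given by (\ref{Z}). Then
  (\ref{formula}) extends to a deformation quantization of order five.
\end{thm}
\begin{proof}
  The value $dC(x_a,x_b,x_c)$ only involves values of $C$ whose first
  argument is a generator. So Lemmas \ref{key} and \ref{cocycle} give
  $d(48\pi_3+Z)(x_a,x_b,x_c)=0$, which is condition (3) of Theorem
  \ref{obsthm}.
\end{proof}

\section{Arbitrary deformations}
In this section $\I$ is again arbitrary. For completeness we prove
Theorem 4.3 of \cite{pv} and the classification contained in its
Theorem 5.6.

\begin{prp}
  Every deformation of $\A$, formal or of finite order, is equivalent
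  to one whose $n$-th cochain is a bidifferential operator of order at
  most $2n$, for each $n$. If the first is a deformation quantization,
  so is the second.
\end{prp}
\begin{proof}
  Left and right multiplication by $1$ are bijective, so the
  deformation has a unit. Evaluating $\sigma(f)$ with the deformed
  product defines a map which is the identity modulo $h$, and which is
  even in $h$ for a deformation quantization. After transporting the
  product by this map, the unit is $1$ and the first identity of
  (\ref{weyl}) holds. Call the new cochains $C_n$.

  By the BCH formula, $e^x\star e^y\star e^{-x-y}$ is the
  $\star$-exponential of a series whose terms have degrees $m\geq2$ in
  $\xi,\eta$, the term of degree $m$ being divisible by $h^{m-1}$. As
  $m\leq2(m-1)$, it equals $1+\sum_{j\geq1}h^jr_j$ with $r_j$ of degree
  at most $2j$. Hence
  $C_n(e^x,e^y)=\sum_{j=1}^nC_{n-j}(r_j,e^{x+y})$ for $n\geq1$, and by
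  induction the symbol of $C_n$ has degree at most $2n$.
\end{proof}

For bilinear maps $\ph$ and $\psi$, recall the Gerstenhaber bracket
\begin{equation*}
  [\ph,\psi]_G(f,g,r)=\ph(\psi(f,g),r)-\ph(f,\psi(g,r))
  +(\ph\leftrightarrow\psi)
\end{equation*}
and the Hochschild coboundary $\delta\psi=-[\pi_0,\psi]_G$.

\begin{prp}\label{class}
  Up to equivalence, the third order deformations with
  $\pi_1=\frac12\Pb$ are exactly the products
  \begin{equation*}
    \pi_0+h\pi_1+h^2(\pi_2+\ph_2)+h^3(\pi_3+\ph_3+\psi_3),
  \end{equation*}
  where $\ph_2,\ph_3$ are antisymmetric biderivations, $\psi_3$ is
  symmetric and $\delta\psi_3=[\pi_1,\ph_2]_G$. For a deformation
  quantization one may take $\ph_2=\psi_3=0$.
\end{prp}
\begin{proof}
  Exchanging the arguments of $\psi$ changes $\delta\psi(f,g,r)$ into
  $-\delta\psi(r,g,f)$. So the symmetric and antisymmetric parts of a
  cocycle are cocycles. A cocycle $\psi$ defines an associative
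  product $\pi_0+h\psi$ on $\A_1$. If $\psi$ is antisymmetric, then
  $2h\psi$ is the commutator, so $\psi$ is a biderivation. If $\psi$ is
  symmetric, the product is commutative, so $x_i\mapsto x_i$ extends to
  a homomorphism $1+hE$ from $\A$ to this algebra. This means that
  $\psi(f,g)=E(fg)-fEg-gEf$. A term $h^n\psi$ in a deformation can then
  be removed by the equivalence $1+h^nE$. Conversely, all biderivations
  are cocycles.

  By Theorem \ref{third}, the product with second and third cochains
  $\pi_2+\ph_2$ and $\pi_3+\chi$ is associative if and only if
  $\delta\ph_2=0$ and $\delta\chi=[\pi_1,\ph_2]_G$. After an
  equivalence, $\ph_2$ is an antisymmetric biderivation. Then
  $[\pi_1,\ph_2]_G$ changes sign when its outer arguments are
  exchanged, so the antisymmetric part $\ph_3$ of $\chi$ is a cocycle.
  If we started from a deformation quantization then $\ph_2=0$, and
  $\psi_3=\chi-\ph_3$ is a symmetric cocycle, which can be removed.
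\end{proof}

\section{Examples}
In this section we show that the obstruction can be non-zero, and that
without (\ref{finite}) it may be impossible to cancel.

\begin{exa}\label{ex1}
  On $\F[x_1,x_2,x_3]$ write $s=x_1$, $t=x_2$, and put
  \begin{equation*}
    X_{12}=s^2,\qquad X_{23}=-t^3,\qquad X_{31}=3st^2.
  \end{equation*}
  This is a Poisson bracket, since
  $\{x_1,X_{23}\}+\cycl=(-3-3+6)s^2t^2=0$. No entry depends on $x_3$,
  so the summation indices in (\ref{linear}) run over $\{1,2\}$, and in
  each of the three cases a single term survives:
  \begin{align*}
    48\pi_3(x_1,X_{23})&=X_{21}X_{21}X_{23}^{222}X_{12}^{11}=-12s^4,\\
    48\pi_3(x_2,X_{31})&=X_{21}X_{21}X_{31}^{221}X_{21}^{11}=-12s^4,\\
    48\pi_3(x_3,X_{12})&=2X_{12}X_{12}^1X_{12}^{11}X_{31}^{22}=48s^4.
  \end{align*}
  Thus $\Omega_{123}=24s^4$. For $Z=0$ the product (\ref{formula}) has
  no fourth order extension and $\tau_4$ is not injective. As a check,
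  (\ref{Z}) gives $Z_{12}=Z_{23}=0$ and $Z_{31}=24s^3$, so that
  $dZ(x_1,x_2,x_3)=-72s^4+48s^4=-\Omega_{123}$.
\end{exa}

By \cite{dito,wil} no universal formula can avoid traces. The next
example is a single Poisson algebra for which no correction exists,
universal or not. It combines Groenewold's relation between cubics
\cite{gro} with the Eilenberg swindle.

\begin{exa}\label{ex2}
  Let $\mathbf P=\F[q_n,p_n]_{n\geq0}$, with the canonical bracket
  $\{q_n,p_n\}=1$. Let $\mathbf L$ consist of the possibly infinite
  linear combinations of monomials of degree at least $2$, in which the
  degree is bounded and each variable occurs only finitely often. The
  canonical bracket makes $\mathbf L$ and $\mathbf L+\mathbf P$ into Lie
  algebras, which act on $\mathbf P$ by derivations. Choose
  $E\subset\mathbf L$ with $\mathbf L+\mathbf P=E\oplus\mathbf P$, and
  let $\A$ be the polynomial algebra on the $q_n$, the $p_n$ and a
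  basis of $E$. The brackets of these generators define a biderivation
  of $\A$. It restricts to the Lie bracket on $E\oplus\mathbf P$, so it
  satisfies the Jacobi identity on generators and is a Poisson bracket.
  We claim that \emph{$\A$ has no deformation quantization of order
  four.}

  Otherwise, by Proposition \ref{class}, (\ref{formula}) would extend
  to order four for some $Z$. The coefficient of $h^4$ in the Jacobi
  identity for commutators gives $d(48\pi_3+Z)=0$. Let $\omega(f,g)$ be
  the constant term of $(48\pi_3+Z)(f,g)$. Elements of
  $\{\mathbf L,\A\}$ have no constant term, so
  \begin{equation}\label{omega}
    \omega(\{r,f\},g)+\omega(f,\{r,g\})=\omega(r,\{f,g\})
    \qquad(r,f,g\in\mathbf L).
  \end{equation}
  Call an element of $\Lambda^2\mathbf L$ a cycle if the bracket maps
  it to zero. For $J\subset\N$,
  \begin{equation*}
    c_J=\sum_{n\in J}q_n^3\wedge\sum_{n\in J}p_n^3
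    -3\sum_{n\in J}q_n^2p_n\wedge\sum_{n\in J}q_np_n^2
  \end{equation*}
  is a cycle. Put $\mu(J)=\omega(c_J)$. Only the first line of
  (\ref{pi3}) contributes to $\mu(\{0\})$, and it gives
  $\mu(\{0\})=36+3\cdot12=72$.

  Let $J$ and $J'$ be disjoint. Let $f$ be one of the four sums in
  $c_J$, let $g$ be one of those in $c_{J'}$, and let
  $r=\sum_{n\in J}q_np_n$. Then $\{r,f\}$ is a non-zero multiple of $f$
  and $\{r,g\}=\{f,g\}=0$, so $\omega(f,g)=0$ by (\ref{omega}). Hence
  $\mu(J\cup J')=\mu(J)+\mu(J')$.

  Suppose also that $n\mapsto n'$ is a bijection from $J$ to $J'$, and
  now put $r=\sum_{n\in J}q_{n'}p_n$ and $r'=\sum_{n\in J}q_np_{n'}$.
  The derivations $H=\{r,\cdot\}$ and $H'=\{r',\cdot\}$ of $\mathbf L$
  are locally nilpotent. By (\ref{omega}) they map cycles to cycles on
  which $\omega$ vanishes. So the automorphism $e^He^{-H'}e^H$
  preserves the value of $\omega$ on cycles. It substitutes
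  $(-q_{n'},-p_{n'})$ for $(q_n,p_n)$, and therefore sends $c_J$ to
  $c_{J'}$. Hence $\mu(J)=\mu(J')$.

  It follows that
  $\mu(\{0,2,4,\dots\})=\mu(\{1,3,5,\dots\})=\mu(\{2,4,6,\dots\})$. By
  additivity $\mu(\{0\})=0$, a contradiction.
\end{exa}

\end{document}
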